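\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle #2|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\poly}{poly}

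\title{Optimal implementation of the rejection step\\ in quantum Metropolis dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gily\'en, Chen, Doriguello, and Kastoryano showed that a single ``reject'' Kraus operator completes any detailed-balanced, trace-non-increasing completely positive map to an exactly detailed-balanced quantum channel. Their algorithms and their locality proof need the acceptance probability to be $\CO(1/\log^2\|H\|)$, and a polylogarithmic gate count was known only under an additional assumption. We remove both restrictions. If the acceptance probability is at most $1-\delta$ and $\|H\|\le\alpha$, we implement the channel to error $\eps$ with $\CO(\delta^{-1/2}\log(\alpha/\delta\eps))$ uses of the accept step, and with polylogarithmic Hamiltonian simulation time and gate overhead per use. For small $\delta,\eps$ and $\alpha\ge1/\delta$ we prove a matching query lower bound. For lattice Hamiltonians we show that the rejection operator has exponentially decaying tails at every temperature, uniformly in the system size. As a consequence, any measurement, after adding a small amount of uniform noise, can be performed efficiently in a way that preserves the Gibbs state.
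\end{abstract}

\tableofcontents

\section{Introduction}

A step of the Metropolis algorithm proposes a move and then either keeps it or returns to the starting configuration. Classically the return is free, because the configuration can be copied. A quantum state cannot be copied, and the accept/reject measurement disturbs it. Undoing a rejected move has therefore been a central difficulty of quantum Metropolis sampling since the work of Temme et al.~\cite{TOV}. Efficient Gibbs samplers with exact detailed balance were first found in continuous time, where nothing has to be undone~\cite{CKG,DLL}.

Gily\'en, Chen, Doriguello, and Kastoryano~\cite{GCDK} found the discrete-time counterpart. Let $\rho\propto\e^{-H}$, with the inverse temperature absorbed into $H$. Let $\CT$ be a trace-non-increasing completely positive map describing the accepted moves, and let $O:=\CT^\dagger[I]$, so that $\|O\|$ is the largest acceptance probability. They showed that if $\CT$ is $\rho$-detailed balanced, then
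\begin{equation}\label{eq:channel}
\CQ[\cdot]:=\CT[\cdot]+K[\cdot]K^\dagger,\qquad K:=\sqrt{\sqrt\rho\,(I-O)\sqrt\rho}\;\rho^{-1/2},
\end{equation}
is a $\rho$-detailed-balanced quantum channel.

The formula makes sense for every $O\preceq I$. However, the algorithms and the locality proof of~\cite{GCDK} expand around $O=0$ and need $\|O\|=\CO(1/\log^2\|H\|)$, so almost every move has to be rejected. Even in that regime, the gate complexity was bounded only when $O$ is nearly diagonal in energy, and the general case was left open~\cite[Section~7]{GCDK}. Recent schemes for measuring Gibbs states without destroying them~\cite{CG,CJLY} inherit the restriction. This raises the question:
\begin{center}
\emph{What does it cost to undo a rejected move when the acceptance probability is large?}
\end{center}
We answer it for the channel~\eqref{eq:channel}, assuming only that $\|O\|\le1-\delta$:
\begin{itemize}
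\item (Efficient simulation) For constant $\delta$, the channel has polylogarithmic cost for every $O$.
\item (Optimality) The number of uses of the accept step is optimal up to a constant factor.
\item (Quasi-locality) The operator $K$ has exponentially decaying tails at every temperature.
\end{itemize}
The assumption is the familiar laziness of a Markov chain. One extra coin flip replaces any $\CT$ by $(1-\delta)\CT$, and $\delta=\frac12$ suffices for most purposes.

\subsection{The cost of the rejection step}

The accept step is a unitary $U$ acting on a flag qubit, $a$ ancilla qubits, and the system $\CH$:
\begin{equation}\label{eq:access}
U\big(\ket0\ket{0^a}\psi\big)=\ket1\otimes G\psi+\ket0\otimes W\psi,\qquad \CT[\cdot]=\Tr_{\rm anc}G[\cdot]G^\dagger .
\end{equation}
Here $G$ and $W$ map $\CH$ to $\CK:=\mathbb C^{2^a}\otimes\CH$, with $G^\dagger G=O$ and $W^\dagger W=I-O$. Nothing else is assumed about $W$. A block-encoded dilation of $\CT$, which is the input model of~\cite{GCDK}, takes this form once its success condition is copied to the flag. A \emph{query} is a controlled use of $U$ or $U^\dagger$. We access $H$ through the controlled evolutions $\e^{\pm\ri Ht}$.

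\begin{theorem}[Implementing the channel]\label{thm:upper}
Let $\delta\in(0,1]$, $\eps\in(0,\frac12]$, $\alpha\ge\max(2,\|H\|)$, and $L:=\ln\frac{\alpha}{\delta\eps}$. If $\|O\|\le1-\delta$, then the channel~\eqref{eq:channel} can be implemented to diamond-norm error $\eps$ with
\[
\CO\big(L/\sqrt\delta\big)\ \text{queries},\qquad \CO\big(L^{3/2}/\sqrt\delta\big)\ \text{total Hamiltonian simulation time},
\]
and $\CO\big((aL+\poly(L))/\sqrt\delta\big)$ further one- and two-qubit gates.
\end{theorem}

The theorem does not need $\CT$ to be detailed balanced. That property is used only to conclude that $\CQ$ is. Table~\ref{tab} compares the result with earlier methods.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Method & Bound on $\|O\|$ & Queries & Gate count & Tails\\
\hline
Time-domain series~\cite{GCDK} & $1/\log^2$ & polylog & left open & $\e^{-\Omega(r^{1/3})}$\\
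QSVT, energy-local $O$~\cite{GCDK} & $1/\log^2$ & polylog & efficient & --\\
Recursive reject map~\cite{GCDK} & $1/\log^2$ & $L^{\CO(\log\log(1/\eps))}$ & -- & --\\
\hline
This work & $1-\delta$ & $\CO(L/\sqrt\delta)$, optimal & efficient & $\e^{-\Omega(r)}$\\
\hline
\end{tabular}
\caption{\label{tab}Implementations of the rejection step. The entry $1/\log^2$ stands for $\CO(1/\log^2\|H\|)$, as in the formal statements of~\cite[Appendices C and E]{GCDK}. The recursive method uses a different rejection map, with several Kraus operators.}
\end{table}

The idea is that undoing a rejected move amounts to applying the polar factor of $W\sqrt\rho$. This matrix can have condition number $\e^{\alpha}/\sqrt\delta$, so the standard algorithms for the polar decomposition are too slow. However, the \emph{graph} of any multiple of $W\sqrt\rho$ has an efficiently computable basis with condition number $\CO(1/\sqrt\delta)$. Reflecting about such a graph compares a singular value with a threshold. A binary search over thresholds then finds the scale at which the polar factor can be applied.

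\begin{theorem}[Matching lower bound]\label{thm:lower}
There is a constant $c>0$ such that the following holds for all $\delta,\eps\in(0,c]$ and $\alpha\ge1/\delta$. There is a Hamiltonian with $\|H\|\le\alpha$ for which implementing~\eqref{eq:channel} to diamond-norm error $\eps$ requires
\[
\Omega\big(\delta^{-1/2}\log(\alpha/\eps)\big)
\]
queries in the worst case. This holds under the promise that $\CT$ is detailed balanced and $\|O\|\le1-\delta$, even if $H$ is known and all other operations are free.
\end{theorem}

In this range $L=\Theta(\log(\alpha/\eps))$, so the query complexity is $\Theta(\delta^{-1/2}\log(\alpha/\eps))$.

\subsection{Exponential quasi-locality}

Let $\Lambda\subset\mathbb Z^D$ be finite, with the $\ell^\infty$ metric. Let $H=\beta\sum_Zh_Z$, where $h_Z$ acts on a set $Z$ of diameter at most one and $\|h_Z\|\le1$. Fix a site, and let $B_r$ be the ball of radius $r$ around it. Let $H_r$ consist of the terms of $H$ inside $B_r$. Let $O_r$ be the normalized partial trace of $O$ onto $B_r$, tensored with the identity.

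\begin{theorem}[Tails of the rejection operator]\label{thm:local}
Suppose that $\|O\|\le1-\delta$ and $\|O-O_r\|\le\kappa\,\e^{-r/\xi}$ for all $r\ge0$, where $\kappa\ge1$ and $\xi\ge1+\beta$. Let $K_r$ be the operator~\eqref{eq:channel} built from $H_r$ and $O_{\lfloor r/2\rfloor}$, which is supported on $B_r$. Then
\[
\|K-K_r\|\le C\kappa\,\delta^{-2}\xi^{D+3}\,\e^{-cr/\xi},
\]
where $C,c>0$ depend only on $D$.
\end{theorem}

In particular, the cost of a local update does not depend on the system size. If $U$ acts only on $B_s$ and its ancillas, take $\xi=s+1+\beta$ and $\kappa=\e$, and run Theorem~\ref{thm:upper} with $H_r$ for $r=\Theta(\xi\log(2\xi/\delta\eps))$. Since $\|H_r\|=\CO(\beta r^D)$, this takes $\CO(\delta^{-1/2}\log(2\xi/\delta\eps))$ queries.

\subsection{Gibbs samplers and detailed-balanced measurements}

The spectral gap comparison of~\cite{GCDK} can now be used without a logarithmic loss.

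\begin{corollary}[From continuous to discrete time]
Let $\CL=\sum_{j=1}^n\CL_j$, where $\CL_j$ is the $\rho$-detailed-balanced Lindbladian with detailed-balanced transition part $\CT_j$, and $\|\CT_j^\dagger[I]\|\le1$. Let $\CQ_j$ be the completion~\eqref{eq:channel} of $(1-\delta)\CT_j$. Then Theorem~\ref{thm:upper} applies to each $\CQ_j$, and $\frac1n\sum_j\CQ_j$ has spectral gap at least $(1-\delta)\operatorname{gap}(\CL)/n$.
\end{corollary}
\begin{proof}
By~\cite[Section~1.3]{GCDK}, $\mathcal I-\CQ_j\succeq-(1-\delta)\CL_j$ in the KMS inner product. Average over $j$.
\end{proof}

The rejection step can also be applied to every outcome of a measurement.

\begin{corollary}[Measurements that preserve the Gibbs state]\label{cor:povm}
Let $\{M_x\}$ be a POVM with $M_x\succeq\delta I$, given by a unitary that performs some measurement with these effects. The instrument with Kraus operators $K_x:=\sqrt{\sqrt\rho M_x\sqrt\rho}\,\rho^{-1/2}$ has outcome probabilities $\Tr[M_x\omega]$ on every input state $\omega$. Each of its branches is $\rho$-detailed balanced, and $\sum_xK_x\rho K_x^\dagger=\rho$. It can be implemented to error $\eps$ at the cost stated in Theorem~\ref{thm:upper}.
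\end{corollary}
\begin{proof}
We have $K_x^\dagger K_x=M_x$, the matrix $K_x\sqrt\rho$ is Hermitian, and $K_x\rho K_x^\dagger=\sqrt\rho M_x\sqrt\rho$. For the implementation, perform the given measurement and keep its ancillas. Upon outcome $x$, flag all other outcomes as accepted. This gives a unitary of the form~\eqref{eq:access} with $W^\dagger W=M_x$, to which we apply Proposition~\ref{prop:undo} below.
\end{proof}

Any POVM with $k$ outcomes meets the hypothesis after it is mixed with uniform noise of weight $k\delta$. For a block-encoded observable $\|P\|\le1$, a noisy Hadamard test has effects $(I\pm wP)/2$, so $\delta=(1-w)/2$. We thus obtain a detailed-balanced measurement channel in the sense of Chen and Gily\'en~\cite{CG} with any fixed strength $w<1$, whereas their discrete-time channel has $w\sim\log^{-2}\|H\|$. The resulting unbiased estimator has variance at most $w^{-2}$, compared with the polylogarithmic bound in~\cite{CJLY}. The sample complexity in~\cite{CG} is already optimal, because they repeat their weak measurement. What is new is that a single step has nearly full strength and reproduces a prescribed POVM on all inputs.

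\subsection{Structure of the paper}

Section~\ref{sec:polar} identifies the rejection step with a polar factor. Sections~\ref{sec:imp}, \ref{sec:lower}, and~\ref{sec:local} prove Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:local}. Two standard subroutines are analysed in the appendices.

\subsection{Related work}

The operator $K$ and the gap comparison are due to~\cite{GCDK}, where $K$ is also described through a singular value decomposition. The polar factor is the optimal isometry in Uhlmann's theorem~\cite{Uhl}. Quantum algorithms for polar decompositions~\cite{LBD,QR} scale linearly with the condition number. Graph bases are used for the classical polar decomposition in~\cite{NBG}.

Our algorithm relies on several known ideas. Gaussian energy estimates are compatible with exact Boltzmann ratios~\cite{CD,Mou,CKG}, and binary search tolerates noise at constant overhead~\cite{FRPU}. Lemma~\ref{lem:compose} is an instance of the transducer method of Belovs, Jeffery, and Yolcu~\cite{BJY}, which was used to compose reflections in~\cite{CGWZ}. High-precision versions of that method appear in~\cite{ADS}, with related analytic arguments in~\cite{FR}, and the damping we use resembles~\cite{Miz}. We prove the version we need and claim no novelty for the method.

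The lower bound starts from the Hilbert matrix example of~\cite[Appendix~A]{GCDK} and~\cite{KP}. The locality proof uses the Connes cocycle~\cite{Con}, which was applied to Markov properties of Gibbs states in~\cite{Yan}.

One can also obtain a detailed-balanced channel by simulating $\e^{t\CL}$, as noted in~\cite{GCDK} and done for block updates in~\cite{RF}. Such a channel does not contain the given accept map as a branch, so it does not give Corollary~\ref{cor:povm}.

\subsection{Discussion and open problems}

Our lower bound concerns the channel~\eqref{eq:channel}. A detailed-balanced completion with several Kraus operators might be cheaper, especially as $\delta\to0$. We have not shown that the Hamiltonian simulation time is optimal, and we have not determined the query complexity for $\alpha\ll1/\delta$. Two other questions from~\cite{GCDK} are not addressed here. One is a Szegedy-type speed-up, on which see~\cite{LJL}. The other is an efficient Hastings rule for proposals that are not self-adjoint.

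\section{Detailed balance and the rejection operator}\label{sec:polar}

All spaces are finite dimensional. A superoperator $\mathcal M$ is \emph{$\rho$-detailed balanced} (in the KMS sense) if $\mathcal M[\sqrt\rho\cdot\sqrt\rho]=\sqrt\rho\,\mathcal M^\dagger[\cdot]\sqrt\rho$. Neither this condition nor~\eqref{eq:channel} depends on the normalization of $\rho$, so from now on $\rho=\e^{-H}$.

Write $A:=I-O$, so that $\delta I\preceq A\preceq I$. The rejection operator is the unique matrix satisfying
\begin{equation}\label{eq:unique}
K^\dagger K=A\qquad\text{and}\qquad K\sqrt\rho\succ0,
\end{equation}
because these conditions say that $K\sqrt\rho$ is the positive square root of $\sqrt\rho A\sqrt\rho$. Since $K\sqrt\rho$ is Hermitian, the map $K[\cdot]K^\dagger$ is detailed balanced.

\begin{lemma}[Rejection as a polar factor]\label{lem:polar}
Let $X:=W\sqrt\rho=\sum_{j=1}^{\dim\CH}\e^{-x_j/2}\ketbra{u_j}{v_j}$ be a singular value decomposition, and let $V:=\sum_j\ketbra{v_j}{u_j}$. Then $VW=K$, the $u_j$ span $\Ran W$, and $|x_j|\le\ell:=\alpha+\ln(1/\delta)$.
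\end{lemma}
\begin{proof}
We have $X^\dagger X=\sqrt\rho A\sqrt\rho$, which lies between $\delta\rho$ and $\rho$. This bounds the $x_j$. Since $\rho$ is invertible, $\Ran W=\Ran X$. Finally, $VW=VX\rho^{-1/2}=\sqrt{X^\dagger X}\,\rho^{-1/2}=K$.
\end{proof}

\section{Efficient implementation on a quantum computer}\label{sec:imp}

After a rejection we hold $W\psi$, so it suffices to map each $u_j$ to $v_j$ coherently. We identify $\CH$ with the subspace $\ket{0^a}\otimes\CH$ of $\CK$, and we add one \emph{branch qubit}.

\begin{proposition}[Undoing a rejected move]\label{prop:undo}
Suppose that $W^\dagger W\succeq\delta I$. At the cost stated in Theorem~\ref{thm:upper}, a unitary circuit maps $W\psi\otimes\ket{0\cdots0}$ to within $\eps\|W\psi\|$ of $K\psi\otimes\ket{0\cdots0}$, for every $\psi\in\CH$.
\end{proposition}

Theorem~\ref{thm:upper} follows at once. Apply $U$, measure the flag, run this circuit with error $\eps/2$ if the outcome is $0$, and discard the ancillas.

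\subsection{Binary search with graph reflections}

For an integer $E$, consider the graph of $\e^{E/2}X$ and the reflection that negates it:
\[
\CG_E:=\big\{\ket0\otimes\e^{E/2}Xv+\ket1\otimes v\ :\ v\in\CH\big\}\subset\mathbb C^2\otimes\CK,\qquad R_E:=I-2\operatorname{Proj}(\CG_E).
\]
Let $\Gamma$ be the Pauli $Z$ gate on the branch qubit. The planes $\mathcal P_j:=\operatorname{span}\{\ket0u_j,\ket1v_j\}$ are mutually orthogonal and invariant under $\Gamma$ and every $R_E$. The graph meets $\mathcal P_j$ in the line spanned by $(\e^{(E-x_j)/2},1)$. Writing $\sigma_x,\sigma_y,\sigma_z$ for the Pauli matrices in this basis of $\mathcal P_j$, we get
\begin{equation}\label{eq:plane}
R_E=\tanh\tfrac{x_j-E}2\,\sigma_z-\sech\tfrac{x_j-E}2\,\sigma_x,\qquad
\Gamma R_E=\tanh\tfrac{x_j-E}2\,I-\ri\sech\tfrac{x_j-E}2\,\sigma_y .
\end{equation}
Take an eigenvector of $\sigma_y$ in $\mathcal P_j$ with eigenvalue $\varsigma=\pm1$. The two Hadamard tests of $\Gamma R_E$ leave it unchanged and produce $\pm1$-valued coins with means $\tanh\frac{x_j-E}2$ and $\varsigma\sech\frac{x_j-E}2$. The first coin compares $x_j$ with $E$. The second reveals $\varsigma$ once $E$ is close to $x_j$.

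\begin{lemma}[Noisy search]\label{lem:search}
Let $x\in[-\ell,\ell]$ and $\varsigma\in\{\pm1\}$ be unknown. Suppose that for any integer $E$ we can flip independent $\pm1$-valued coins with means $\tanh\frac{x-E}2$ and $\varsigma\sech\frac{x-E}2$. Then $\varsigma$ can be found with failure probability $\eta$ from $m=\CO(\log(\ell/\eta))$ flips with $|E|=\CO(\ell)$, in time $\poly(m)$.
\end{lemma}

The proof is in Appendix~\ref{app:search}. Run this procedure reversibly, multiply by the sign it outputs, and run it backwards. Each eigenvector is multiplied by its $\varsigma$, with the work registers restored, up to an error of norm $2\sqrt\eta$. Errors belonging to different eigenvectors are orthogonal, because the circuit never changes the eigenvector. The circuit therefore applies $\bigoplus_j\sigma_y$ to operator-norm error $2\sqrt\eta$ on $\bigoplus_j\mathcal P_j$. Since $\sigma_y\ket0u_j=\ri\ket1v_j$, Lemma~\ref{lem:polar} shows that the ideal action is
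\begin{equation}\label{eq:ideal}
\ket0\otimes W\psi\ \longmapsto\ \ri\ket1\otimes K\psi .
\end{equation}
The circuit makes $\CO(\log(\ell/\eta))$ controlled calls to $R_E$, with $E$ held in a register. Its other gates act only on the branch qubit and on its own work registers.

\subsection{A well-conditioned basis for the graph}

The obvious parametrization of $\CG_E$ involves the badly conditioned matrix $\e^{(E-H)/2}$. We write this matrix as a ratio of two bounded functions of $H$ that are never both small.

\begin{lemma}[Block-encoding the graph]\label{lem:basis}
Let $\eta\in(0,\frac1{10}]$. There are matrices $Z_E\colon\CH\to\mathbb C^2\otimes\CK$ with $\Ran Z_E=\CG_E$ and all singular values in $[\sqrt\delta/5,\,3/5]$. Controlled on $|E|=\CO(\ell)$, they can be block-encoded to error $\eta$ with one query, Hamiltonian simulation time $\CO(\sqrt{\log(1/\eta)})$, and $\poly\log(\ell/\eta)$ gates.
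\end{lemma}
\begin{proof}
Let $\gamma$ be the standard normal density, and let $\Delta\le\frac12$ be a power of two. Define
\begin{equation}\label{eq:f}
\phi(y):=\tfrac12\min\big(1,\e^{y/2-1/8}\big),\qquad f_\pm(x):=\sum_{y\in\Delta\mathbb Z}\Delta\,\gamma(x-E-y)\,\phi(\pm y).
\end{equation}
Direct substitution gives the two identities
\[
\e^{-x/2}\gamma(x-y-\tfrac12)=\e^{-y/2-1/8}\gamma(x-y),\qquad \e^{-y/2-1/8}\phi(y+\tfrac12)=\phi(-y).
\]
Since $\frac12\in\Delta\mathbb Z$, we may shift the summation index in $f_+$ by $\frac12$. This gives the exact relation $f_-(x)=\e^{(E-x)/2}f_+(x)$. Set
\[
Z_E:=\tfrac1{\sqrt2}\big(\ket0\otimes Wf_-(H)+\ket1\otimes f_+(H)\big).
\]
Then $Wf_-(H)=\e^{E/2}Xf_+(H)$ and $f_+(H)$ is invertible, so $\Ran Z_E=\CG_E$.

By Poisson summation, $\sum_y\Delta\gamma(x-y)\in[0.99,1.01]$. Moreover $\phi\le\frac12$ and $\phi(y)+\phi(-y)\ge\frac12\e^{-1/8}$. Hence $f_\pm\le0.51$ and $f_++f_-\ge0.4$. It follows that
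\[
Z_E^\dagger Z_E=\tfrac12\big(f_-(H)Af_-(H)+f_+(H)^2\big)
\]
is at most $0.51^2I$ and at least $\frac\delta4(f_-(H)+f_+(H))^2\succeq\frac\delta{25}I$.

For the block-encoding, apply a Hadamard gate to the branch qubit. Controlled on it, apply a block-encoding of $f_-(H)$ or $f_+(H)$. Then apply $U$ on branch $0$. Appendix~\ref{app:gauss} shows that, for a suitable $\Delta$, one Gaussian phase estimation and its inverse block-encode $f_\pm(H)$ at the stated cost.
\end{proof}

\subsection{Composing reflections without error reduction}

Singular value transformation would implement each $R_E$ separately with $\CO(L/\sqrt\delta)$ queries, giving $\CO(L^2/\sqrt\delta)$ in total. To reach the optimal bound we pay for precision only once.

\begin{lemma}[Composition of reflections]\label{lem:compose}
Let $\Pi_1,\Pi_2$ be orthogonal projectors such that the nonzero eigenvalues of $\Pi_1\Pi_2\Pi_1$ lie in $[g^2,\frac9{25}]$, where $0<g\le\frac12$. Let $R$ be the reflection on $\Ran\Pi_1$ that negates the range of $\Pi_1\Pi_2\Pi_1$. Let $F=T_mR\,T_{m-1}\cdots R\,T_0$, where the unitaries $T_j$ commute with $\Pi_1$. Then $F$ can be implemented on $\Ran\Pi_1$ to error $\eps$ in
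\[
\CO\big(g^{-1}(m+\log(1/g\eps))\big)
\]
steps. Each step uses one controlled reflection about $\Pi_2$, one controlled application of each $T_j$ or its inverse, and $\CO(m)$ gates controlled on $\Pi_1$ and on a counter.
\end{lemma}
\begin{proof}
Let $S:=(2\Pi_1-I)(I-2\Pi_2)$. Choose an orthonormal eigenbasis of $\Pi_1\Pi_2\Pi_1$ in $\Ran\Pi_1$. Let $p$ be a basis vector, with eigenvalue $\sin^2\theta$. If $\theta=0$, then $Sp=p$. Otherwise, by Jordan's lemma, $S$ rotates a plane spanned by $p$ and a unit vector $p^\perp\in\ker\Pi_1$ by the angle $2\theta$. These planes are mutually orthogonal, and $\sin2\theta\ge g$.

\emph{The circuit.} Add a register whose basis states are $4N$ \emph{slots} $t=0,\dots,4N-1$ and $m$ \emph{cells} $j=1,\dots,m$, where $N$ is a power of two. A state is then a list of vectors, one for each slot and each cell. The cells start empty, and the slots hold vectors in $\Ran\Pi_1$. Put $r:=\frac{1-g}{1+g}$ and $\tau:=\sqrt{1-r^2}$. For $t=0,\dots,4N-1$, step $t$ does the following.
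\begin{enumerate}
\item Apply $S$ to all cells. This is a single controlled application of $S$.
\item For $j=1,\dots,m$ in order, apply $T_{j-1}$ to slot $t$. Then, controlled on $\Pi_1$, mix slot $t$ with cell $j$ using $\big(\begin{smallmatrix}-r&\tau\\ \tau&r\end{smallmatrix}\big)$.
\item Apply $T_m$ to slot $t$.
\end{enumerate}
Slot $t$ is touched only in step $t$, and all steps act in the same way. So if the slots initially hold $(\psi_t)$, slot $t$ finally holds $\sum_{k\le t}F_k\psi_{t-k}$ for certain matrices $F_k$. Their generating function is
\[
F(z):=\sum_{k\ge0}F_kz^k=T_mB(z)T_{m-1}\cdots B(z)T_0,
\]
where $B(z)$ is the corresponding generating function for a single cell.

\emph{A single cell.} The matrix $B(z)$ is diagonal in the chosen basis. Fix $p$ with $\theta\ne0$, and write $c=\cos2\theta$ and $s=\sin2\theta$. Suppose that the cell holds $a_tp+b_tp^\perp$ before step $t$, and that it receives $x_tp$ from the slot and returns $y_tp$. With $a'_t:=ca_t-sb_t$ we have
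\[
b_{t+1}=sa_t+cb_t,\qquad a_{t+1}=\tau x_t+ra'_t,\qquad y_t=-rx_t+\tau a_t'.
\]
For the generating functions, the first recursion gives $a'=ha$ with $h:=\frac{c-z}{1-cz}$. The other two give $y=\frac{zh-r}{1-rzh}\,x$. If $\theta=0$, the same holds with $h=1$. The eigenvalues of $B(z)$ are therefore
\[
\frac{z-r}{1-rz}\quad(\theta=0),\qquad\qquad-\frac{z^2-(1+r)cz+r}{1-(1+r)cz+rz^2}\quad(\theta\ne0).
\]
At $z=1$ these equal $+1$ and $-1$. Hence $B(1)=R$ and $F(1)=F$.

\emph{Decay of the coefficients.} For $\theta\neq0$ we have $c^2\le1-g^2=4r/(1+r)^2$. The quadratic numerator thus has two conjugate roots of modulus $\sqrt r$. Put $u:=r^{1/4}$, so that $3^{-1/4}\le u\le\e^{-g/2}$. Up to sign, every eigenvalue of $B(z)$ is a product of at most two factors $\frac{z-\lambda}{1-\bar\lambda z}$ with $|\lambda|\le u^2$. On the disc $|z|\le1/u$, each factor is analytic and has modulus at most
\[
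\frac{1/u-u^2}{1-u}=\frac1u+1+u<4.
\]
So $\|F(z)\|\le16^m$ on this disc, and Cauchy's estimate gives $\|F_k\|\le16^m\e^{-gk/2}$. For a suitable $N=\CO(g^{-1}(m+\log(1/g\eps)))$ we therefore have $\sum_{k>N}\|F_k\|\le\eps^2/C$, where $C$ is any fixed constant.

\emph{Reading out.} Start in the uniform superposition of all $4N$ slots, and project the result onto the uniform superposition of the last $N$ slots. The resulting block is
\[
M=\frac1{2N}\sum_{t=3N}^{4N-1}\sum_{k\le t}F_k,\qquad\text{so}\qquad\|2M-F\|\le\eps^2/C .
\]
One round of oblivious amplitude amplification~\cite{BCC} uses the circuit and its inverse three times in total and produces the block $3M-4MM^\dagger M=F+\CO(\eps^2/C)$. Since $F$ is unitary, the amplitude outside this block is $\CO(\eps/\sqrt C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:undo}]
Let $F$ be the search circuit realizing~\eqref{eq:ideal} to error $\eps/3$. It makes $m=\CO(L)$ controlled calls to $R_E$ and has $\poly(L)$ other gates.

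Let $\mathcal U$ be the circuit of Lemma~\ref{lem:basis} with precision $\eta$. Let $\Pi_0$ project onto its initial states, in which the branch qubit, the flag, the ancillas of $U$, and the work qubits of $\mathcal U$ are all zero. Let $\Pi_1$ require only the flag and the work qubits of $\mathcal U$ to be zero. For each value of $E$, the block $\widetilde Z:=\Pi_1\mathcal U\Pi_0$ is $\eta$-close to $Z:=Z_E$. On $\Ran\Pi_0$ we can write
\[
\mathcal U=\widetilde Z+Y(I-\widetilde Z^\dagger\widetilde Z)^{1/2},
\]
where $Y$ is an isometry into $\ker\Pi_1$. Both $Z$ and $\widetilde Z$ have norm at most $0.7$. Hence $Z+Y(I-Z^\dagger Z)^{1/2}$ is an isometry within $\CO(\eta)$ of this one. The projector $\Pi_2$ onto its range satisfies
\[
\Pi_1\Pi_2\Pi_1=ZZ^\dagger\qquad\text{and}\qquad\|\Pi_2-\mathcal U\Pi_0\mathcal U^\dagger\|=\CO(\eta).
\]
Take the direct sum of these projectors over $E$, and set $\Pi_2=0$ when the control qubit of the call is off. The reflection $R$ of Lemma~\ref{lem:compose} is then exactly the controlled $R_E$, and we may take $g=\sqrt\delta/5$. The other gates of $F$ commute with $\Pi_1$.

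Lemma~\ref{lem:compose} implements $F$ to error $\eps/3$ in $q=\CO(L/\sqrt\delta)$ steps. Replace $\Pi_2$ by $\mathcal U\Pi_0\mathcal U^\dagger$ in each step. This adds an error $\CO(q\eta)$, which is at most $\eps/3$ for some $\eta=\Theta(\eps/q)$. Since $\log(1/\eta)=\CO(L)$, each step takes two queries, Hamiltonian simulation time $\CO(\sqrt L)$, and $\CO(a)+\poly(L)$ gates. Finally, flip the branch qubit and remove the phase $\ri$.
\end{proof}

\section{Optimality of the query complexity}\label{sec:lower}

We prove two bounds, taking the constant $c$ in Theorem~\ref{thm:lower} sufficiently small. If $\eps>\delta^2$, then $\log(1/\eps)\le2\log\alpha$ and the first bound suffices. Otherwise we use the larger of the two.

\subsection{The dependence on the norm of the Hamiltonian}

\begin{proposition}
In the setting of Theorem~\ref{thm:lower}, $\Omega(\delta^{-1/2}\log\alpha)$ queries are necessary.
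\end{proposition}
\begin{proof}
We construct two accept steps that are $\CO(\sqrt\delta/\log\alpha)$-close and whose channels are far apart. Let $n:=\lfloor\alpha/6\rfloor$. Then $n$ is large and $\delta\ge1/(7n)$.

\emph{A rapidly rotating rejection operator.} On $\mathbb C^n$, let $H_0:=\sum_{k=1}^nk\ketbra kk$ and $\rho_0:=\e^{-H_0}$. Define matrices with zero diagonal by
\[
B_{jk}:=\frac{\ri}{\pi(j-k)},\qquad C_{jk}:=\frac{\tanh((j-k)/4)}{2\pi(j-k)},\qquad D:=\frac B2-\ri C .
\]
The matrices $B$ and $C$ are Hermitian, and $\|B\|\le1$ by Hilbert's inequality. Let $\mu\le n$ be the top eigenvalue of $C$, with unit eigenvector $e$. Testing $C$ on the all-ones vector gives $\mu=\Omega(\log n)$.

Since $D_{jk}=B_{jk}/(1+\e^{(j-k)/2})$, the matrix $Y:=\rho_0^{-1/4}D\rho_0^{1/4}$ has entries $B_{jk}/(2\cosh\frac{j-k}4)$ and is Hermitian. Consequently $M_s:=\e^{sD}$ satisfies
\[
M_s\sqrt{\rho_0}=\rho_0^{1/4}\e^{sY}\rho_0^{1/4}\succ0 .
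\]
We consider $s\in\{0,s_1\}$, where $s_1:=\pi/\mu=\CO(1/\log n)$. The Dyson series gives $M_s^{\pm1}=\e^{\mp\ri sC}+\CO(s)$. Hence $M_s^\dagger M_s=I+\CO(s)$, and the vectors $v_s:=\frac14(M_s^\dagger)^{-1}e$ satisfy $v_0=e/4$ and $v_{s_1}=-e/4+\CO(s_1)$.

Add one level $\ket*$ of energy $2n$. Call the enlarged Hamiltonian $H_1$, and let $\rho_1:=\e^{-H_1}$. Define
\[
K_s:=\begin{pmatrix}2\sqrt\delta\,M_s&v_s\\ w_s^\dagger&c_s\end{pmatrix},\qquad w_s:=\e^{-n}\rho_0^{-1/2}v_s,\qquad c_s:=\sqrt{\tfrac14-\|v_s\|^2}.
\]
By the choice of $w_s$, the matrix $K_s\sqrt{\rho_1}$ is Hermitian. Its upper left block is positive definite, and the Schur complement of that block is at least $\e^{-n}(c_s-\e^{-n/2}/\sqrt\delta)>0$. By~\eqref{eq:unique}, $K_s$ is the rejection operator for $H_1$ and $A_s:=K_s^\dagger K_s$. Since $\|w_s\|\le\e^{-n/2}$,
\[
A_s=\begin{pmatrix}4\delta\,M_s^\dagger M_s&\frac12\sqrt\delta\,e\\[2pt] \frac12\sqrt\delta\,e^\dagger&\frac14\end{pmatrix}+\CO(\e^{-n/2}).
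\]
We have $\e^{-n/2}=\CO(\delta s_1)$, so $\|A_{s_1}-A_0\|=\CO(\delta s_1)$. The inequality $\sqrt\delta\,\|y\||t|\le2\delta\|y\|^2+|t|^2/8$ bounds the off-diagonal part of the quadratic form at $(y,t)$ and shows that $A_s\succeq\delta I$. Also $A_s\preceq I/2$, because $\delta$ is small.

\emph{Detailed-balanced accept maps.} Add a qubit, and let $H:=H_1\otimes I+4n\,I\otimes\ketbra11$. Then $\|H\|\le\alpha$. Let $\CT_s$ have the two Kraus operators
\[
G_{s,1}:=\sqrt{I-A_s}\otimes\ketbra01,\qquad G_{s,2}:=\sqrt\rho\,G_{s,1}^\dagger\rho^{-1/2}=\e^{-2n}\sqrt{\rho_1}\sqrt{I-A_s}\,\rho_1^{-1/2}\otimes\ketbra10 .
\]
This map is detailed balanced because $G_{s,2}\sqrt\rho=(G_{s,1}\sqrt\rho)^\dagger$. The operator $O_s=\CT_s^\dagger[I]$ is block diagonal in the new qubit. It equals $I-A_s$ on block $1$ and has norm at most $\e^{-2n}$ on block $0$. Thus $\|O_s\|\le1-\delta$, and the rejection operator acts as $K_s$ on block $1$.

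We use the standard bound $\|\sqrt P-\sqrt{P'}\|\le\|P-P'\|/(2\sqrt\lambda)$ for $P,P'\succeq\lambda I$. With $\lambda=\frac12$, it shows that the dilations $G_s:=\ketbra00\otimes G_{s,1}+\ketbra10\otimes G_{s,2}$ differ by $\CO(\delta s_1)$. With $\lambda=\delta$, it shows that the accept steps
\[
U_s:=\begin{pmatrix}\sqrt{I-G_s^\dagger G_s}&-G_s^\dagger\\ G_s&\sqrt{I-G_sG_s^\dagger}\end{pmatrix}
\]
differ by $\CO(\sqrt\delta\,s_1)$.

\emph{The channels are far apart.} On the input $\ket*\ket1$, the part of the output in block $1$ is $K_s\ketbra**K_s^\dagger$. Here
\[
K_s\ket*=\pm\tfrac14e+\tfrac{\sqrt3}4\ket*+\CO(s),
\]
with opposite signs for the two values of $s$. The two outputs therefore differ by at least $\sqrt3/4-\CO(s_1)\ge\frac13$ in trace norm. By the hybrid argument~\cite{BBBV}, the outputs of a $q$-query algorithm differ by at most $2q\|U_{s_1}-U_0\|$. For $\eps\le\frac1{12}$ this gives $q=\Omega(1/(\sqrt\delta\,s_1))$.
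\end{proof}

\subsection{The dependence on the precision}

\begin{proposition}
If $\delta\le c$ and $\eps\le\delta^2$, then $\Omega(\delta^{-1/2}\log(1/\eps))$ queries are necessary, even for $H=0$ on one qubit.
\end{proposition}
\begin{proof}
We use the polynomial method~\cite{BBC}. When the system is in state $\ket0$, let $U_\theta$ be the rotation of the flag that sends $\ket0$ to $\sin\theta\ket0+\cos\theta\ket1$. Otherwise let it act trivially. Then $G=\cos\theta\ketbra00$ is Hermitian, so $\CT$ is detailed balanced. We have $K=\operatorname{diag}(|\sin\theta|,1)$, and the promise holds when $|\sin\theta|\ge\sqrt\delta$.

Run a $q$-query algorithm on $\ket+$, and let $P(\theta)$ be the expectation of the Pauli $X$ operator in its output. This is a trigonometric polynomial of degree at most $2q$. It is bounded by $1$ for all real $\theta$, and it is within $\eps$ of $|\sin\theta|$ when the promise holds. Put $p(\theta):=P(\theta)-\sin\theta$, $d:=2q+1$, and $\theta_0:=\arcsin\sqrt\delta$. Then
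\[
|p|\le2\ \text{on }\mathbb R,\qquad|p|\le\eps\ \text{on }[\theta_0,2\theta_0],\qquad p(-\theta_0)\ge\sqrt\delta .
\]
Interpolate $p$ at the $k$ nodes $\theta_0(1+j/k)$, $j=1,\dots,k$, and evaluate at $-\theta_0$. The absolute values of the Lagrange basis polynomials at this point sum to at most
\[
\sum_{j=1}^k\frac{(3k)^{k-1}}{(j-1)!\,(k-j)!}=\frac{6^{k-1}k^k}{k!}\le17^k .
\]
Bernstein's inequality gives $|p^{(k)}|\le2d^k$, so the interpolation remainder is at most $2(3\theta_0d)^k/k!$. Hence
\[
\sqrt\delta\le17^k\eps+2\,(3\e\theta_0d/k)^k .
\]
Take $k:=\lfloor\frac16\ln(1/\eps)\rfloor$. The first term is at most $\sqrt\eps\le\sqrt\delta/2$. Therefore $(3\e\theta_0d/k)^k\ge\eps^{1/4}/4=\e^{-\CO(k)}$, which gives $d=\Omega(k/\theta_0)$.
\end{proof}

\section{Quasi-locality of the rejection operator}\label{sec:local}

The map $A\mapsto K$ is nonlinear. Nevertheless, the change in $K$ can be expressed by one exact integral over the change in the Heisenberg evolution of $A$. This avoids a power series, and with it any smallness assumption on $O$.

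\begin{lemma}[Stability of the rejection operator]\label{lem:stable}
Let $K$ and $K'$ be the rejection operators of the pairs $(H,A)$ and $(H',A')$, where $\delta I\preceq A,A'\preceq I$ and $\alpha\ge\max(2,\|H\|,\|H'\|)$. Write $A(t):=\e^{\ri Ht}A\e^{-\ri Ht}$ and $A'(t):=\e^{\ri H't}A'\e^{-\ri H't}$. If $\eta\in(0,1]$ and $\|A(t)-A'(t)\|\le\eta\,\e^{\pi|t|}$ for all real $t$, then
\[
\|K-K'\|=\CO\Big(\frac\eta\delta\,\ln\frac{\alpha}{\delta\eta}\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma:=\sqrt\rho A\sqrt\rho$, and consider the cocycle $\Phi(z):=\sigma^{-\ri z}\rho^{\ri z}$ for $z\in\mathbb C$. For real $t$,
\[
\Phi(t+\tfrac\ri2)=\sigma^{-\ri t}K\rho^{\ri t},\qquad\Phi(t-\tfrac\ri2)=\sigma^{-\ri t}(K^\dagger)^{-1}\rho^{\ri t}.
\]
Since $K=(K^\dagger)^{-1}A$, we obtain the linear relation $\Phi(t+\frac\ri2)=\Phi(t-\frac\ri2)A(t)$. Define $\Phi'$ in the same way from $(H',A')$, and put $M(z):=\Phi(z)\Phi'(z)^{-1}$. Then $M(0)=I$ and $M(\frac\ri2)=KK'^{-1}$, while
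\[
J(t):=M(t+\tfrac\ri2)-M(t-\tfrac\ri2)=\Phi(t-\tfrac\ri2)\,\big(A(t)-A'(t)\big)\,\Phi'(t+\tfrac\ri2)^{-1}.
\]
Both outer factors have norm at most $\delta^{-1/2}$. Hence $\|J(t)\|\le\delta^{-1}\min(1,\eta\e^{\pi|t|})$.

The function $M$ is a finite sum $\sum_\nu M_\nu\e^{\ri\nu z}$ over real frequencies with $|\nu|\le b:=4\alpha+\ln(1/\delta)$. Thus $J(t)=\sum_\nu M_\nu(\e^{-\nu/2}-\e^{\nu/2})\e^{\ri\nu t}$. We also have
\[
\e^{-\nu/2}-1=(\e^{-\nu/2}-\e^{\nu/2})\Big(\frac12-\frac12\tanh\frac\nu4\Big),\qquad\int_0^\infty\frac{\sin\nu t}{\sinh2\pi t}\,\rd t=\frac14\tanh\frac\nu4 .
\]
Comparing the coefficients of each $M_\nu$ gives the identity
\begin{equation}\label{eq:identity}
KK'^{-1}-I=\frac{J(0)}2+\ri\int_0^\infty\frac{J(t)-J(-t)}{\sinh2\pi t}\,\rd t .
\end{equation}
Bernstein's inequality, applied to matrix elements, gives $\|\frac{\rd}{\rd t}J\|\le b/\delta$. So the range $t\le\eta/b$ contributes at most $\eta/(\pi\delta)$ to the integral. The remaining range contributes at most
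\[
\frac{2\eta}\delta\int_{\eta/b}^\infty\frac{\e^{\pi t}}{\sinh2\pi t}\,\rd t=\CO\Big(\frac\eta\delta\ln\frac b\eta\Big).
\]
Multiplying~\eqref{eq:identity} on the right by the contraction $K'$ completes the proof.
\end{proof}

We combine this with the following Lieb--Robinson bound.

\begin{fact}[{\cite[Lemma~5]{HHKL}}]\label{fact:LR}
Let $H=\beta\sum_Zh_Z$ be as in Theorem~\ref{thm:local}, and let $H_\Omega$ consist of its terms inside $\Omega\subseteq\Lambda$. Let $P$ be supported on $S\subseteq\Omega$, and put $l:=\operatorname{dist}(S,\Lambda\setminus\Omega)$. For a constant $v$ depending only on $D$,
\[
\big\|\e^{\ri Ht}P\e^{-\ri Ht}-\e^{\ri H_\Omega t}P\e^{-\ri H_\Omega t}\big\|\le|S|\,\|P\|\,\frac{(v\beta|t|)^l}{l!}\le|S|\,\|P\|\,\e^{\e v\beta|t|-l}.
\]
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Below, $C$ and $c$ denote positive constants that depend only on $D$. The normalized partial trace is positive and unital, so $0\preceq O_r\preceq(1-\delta)I$. We compare consecutive radii, which keeps the norm of the full Hamiltonian out of the bound.

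Apply Lemma~\ref{lem:stable} to the pairs $(H_r,I-O_{\lfloor r/2\rfloor})$ and $(H_{r+1},I-O_{\lfloor(r+1)/2\rfloor})$. The tail assumption and Fact~\ref{fact:LR} for $H_{r+1}$ give
\[
\|A(t)-A'(t)\|\le2\kappa\,\e^{-\lfloor r/2\rfloor/\xi}+\min\big(2,\,(r+1)^D\e^{\e v\beta|t|-r/2}\big).
\]
Use $\min(2,y)\le2y^\theta$ with $\theta:=\min(1,\pi/(\e v\xi))\ge c/\xi$. The right-hand side is then at most $\eta_r\e^{\pi|t|}$, where
\[
\eta_r:=C\kappa\,(r+1)^D\e^{-cr/\xi}.
\]
Both Hamiltonians have norm at most $\alpha_r:=C\xi(r+1)^D$, and $\ln(\alpha_r/\delta\eta_r)\le C\xi(r+1)/\delta$. Hence
\[
\|K_{r+1}-K_r\|\le C\kappa\,\delta^{-2}\xi\,(r+1)^{D+1}\e^{-cr/\xi}.
\]
This follows from Lemma~\ref{lem:stable} when $\eta_r\le1$, and from $\|K_{r+1}-K_r\|\le2$ otherwise. For all sufficiently large $r$ we have $K_r=K$. Summing over the radii from $r$ onwards and halving $c$ proves the theorem.
\end{proof}

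\appendix

\section{Binary search with soft comparisons}\label{app:search}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
At most one integer lies at distance less than $\frac12$ from $x$. So at least two of the three grids $3\mathbb Z$, $3\mathbb Z+1$, $3\mathbb Z+2$ are \emph{good}, meaning that $|x-E|\ge\frac12$ for all their points $E$. On a good grid, a majority vote over a constant number of flips decides whether $x>E$ with error probability at most $\frac1{30}$.

On each grid we run the walk of~\cite{FRPU}. Take a complete binary tree of depth $d=\CO(\log\ell)$ whose leaves are consecutive grid intervals covering $[-\ell-1,\ell+1]$. Each inner node is the union of the intervals below it. Below each leaf, attach an infinite path of copies of that leaf. Start at the root. In each round, use two comparisons to test whether $x$ lies in the current interval. If the test fails, move to the parent, or stay in place at the root. Otherwise move to a child, using a third comparison if there are two children.

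On a good grid, each round is free of errors with probability at least $\frac9{10}$, conditioned on the past. Such a round moves the walk one step towards the far end of the correct path. Any other round moves it at most one step away. By Azuma's inequality, at most a quarter of $T$ rounds contain errors, except with probability $\e^{-\Omega(T)}$. In that case the net progress is at least $T/2$. For a suitable $T=\CO(d+\log(1/\eta))$, the walk therefore ends on the correct path except with probability $\eta/3$. The lower endpoint of its final interval is then within $3$ of $x$.

If the walks on two good grids succeed, the median $\hat E$ of the three endpoints is within $3$ of $x$, so $\sech\frac{x-\hat E}2>0.4$. A majority vote over $\CO(\log(1/\eta))$ flips of the second coin at $\hat E$ then gives $\varsigma$, except with probability $\eta/3$.
\end{proof}

\section{Block-encodings from Gaussian phase estimation}\label{app:gauss}

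We block-encode the functions $f_\pm(H)$ of~\eqref{eq:f}. Choose powers of two with $1/\Delta=\Theta(\sqrt{\log(1/\eta)})$ and $P=\Theta(\alpha+\sqrt{\log(1/\eta)})$, with large enough constants. Put $N:=P/\Delta$ and $t_k:=2\pi k/P$ for $-N/2\le k<N/2$, so that $|t_k|\le\pi/\Delta$.

Prepare the state proportional to $\sum_k\e^{-t_k^2}\ket k$, which takes $\poly\log(N/\eta)$ gates to precision $\eta$~\cite{KW}. Apply $\sum_k\ketbra kk\otimes\e^{\ri Ht_k}$, which takes total evolution time $\CO(1/\Delta)$. Then apply the Fourier transform $\ket k\mapsto N^{-1/2}\sum_y\e^{-\ri yt_k}\ket y$, where $y\in\Delta\mathbb Z\cap[-P/2,P/2)$.

Consider an eigenvector of $H$ with eigenvalue $x$. Poisson summation gives
\[
\frac1{\sqrt N}\sum_{k\in\mathbb Z}\Big(\frac{2\pi}P\sqrt{\frac2\pi}\Big)^{1/2}\e^{-t_k^2}\,\e^{\ri(x-y)t_k}=\sum_{j\in\mathbb Z}\sqrt{\Delta\,\gamma(x-y-jP)} .
\]
The actual amplitudes differ from the left-hand side only through the truncation and normalization of the Gaussian state. This causes an $\ell^2$-error of $\e^{-\Omega(1/\Delta^2)}+\e^{-\Omega(P^2)}$. Since $|x|\le\alpha$, dropping the terms with $j\ne0$ and extending $y$ to all of $\Delta\mathbb Z$ causes an $\ell^2$-error of $\e^{-\Omega((P/2-\alpha)^2)}$. The amplitude vector is therefore within $\CO(\eta)$ of $(\sqrt{\Delta\gamma(x-y)})_{y\in\Delta\mathbb Z}$.

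Now rotate a fresh qubit so that its $\ket0$ amplitude is $\phi(\pm(y-E))$, and undo the phase estimation. The resulting block is a function of $H$. Since $E\in\Delta\mathbb Z$, its value at $x$ is
\[
\sum_{y\in\Delta\mathbb Z}\Delta\gamma(x-y)\,\phi(\pm(y-E))+\CO(\eta)=f_\pm(x)+\CO(\eta).
\]
Rescaling $\eta$ by a constant gives the claim used in Lemma~\ref{lem:basis}.

\end{document}
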